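\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title[Hypersurfaces most of whose plane sections are chaotic]{Double rotations of infinite type and periodic hypersurfaces most of whose plane sections are chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that chaotic directions in Novikov's problem can have positive measure when the number $N$ of quasiperiods is large. We construct a smooth function on the $N$-torus such that, for all plane directions outside a set of arbitrarily small prescribed measure, almost every plane section of the zero level is a single non-singular curve passing within a bounded distance of every point of the plane. All other levels have only bounded level lines. The zero level is an embedded hypersurface, smooth away from a submanifold of monkey saddles. The construction rests on a family of double rotations of a torus most of which are of infinite type and obey a central limit theorem.
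\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a smooth $\Z^N$-periodic function on $\R^N$. Its restriction to an affine $2$-plane is a quasiperiodic function, and Novikov's problem asks how the level lines of this restriction behave at infinity. For $N=3$ these lines are the semiclassical trajectories of electrons in a metal placed in a magnetic field \cite{nov82}. Larger values of $N$ arise for two-dimensional systems in artificial potentials \cite{dmn}.

For $N=3$ the picture is due to A.\,Zorich \cite{zor84} and I.\,Dynnikov \cite{dyn97,dyn99}. An open dense set of plane directions is covered by stability zones, in which unbounded level lines exist on an interval of levels and stay in straight strips. For a completely irrational direction outside the closed zones, unbounded lines exist on one level only, and they are called chaotic. A chaotic section may consist of a single curve \cite{s13} or of infinitely many curves \cite{ds15}. These cases correspond to band complexes whose typical leaves are trees with one or two ends, respectively.

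The central conjecture in the subject says that chaos is exceptional. For a generic function of three variables, the directions that are chaotic on some level should form a set of Hausdorff dimension less than two \cite[Conjecture~2]{dn05}, hence a null set. For results of this kind on particular surfaces see \cite{dd,ahs,dhmps}.

Much less is known for $N>3$. I.\,Dynnikov and S.\,Novikov proved that stable regular behavior is still open and dense for $N=4$ \cite{dn05}. In \cite{dmn,m24}, functions with many quasiperiods are proposed as a link between periodic and random potentials. The mark of randomness there is that unbounded level lines occur on a single level and have complicated geometry. In all the examples known to us, including those with a rotational symmetry \cite{m25}, this has been established only for special directions.

We show here that chaotic directions can occupy nearly the whole Grassmannian. For every large $N$ and every $\varepsilon>0$ we find a smooth function $\psi$ on the $(N-2)$-torus such that
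\begin{equation}\label{F}
F(z_1,z_2,y)=\sin2\pi(z_1+z_2)-\bigl(1+\psi(y)\bigr)\sin2\pi z_1-\bigl(1-\psi(y)\bigr)\sin2\pi z_2
\end{equation}
has the following properties (Theorem~\ref{main}). For a set of directions of measure greater than $1-\varepsilon$, almost every plane meets the zero level along one non-singular curve, and this curve comes within a bounded distance of every point of the plane. For the same directions, no other level carries an unbounded line.

The result has two limitations. The number $N$ is very large, and nothing is proved for $N=4$. Also, $F$ is not generic. Its zero level is an embedded topological hypersurface containing critical points, which form a $C^k$ submanifold of codimension three in the torus; any $k\geqslant2$ can be prescribed if $N\geqslant Ck\log^3k$. These points are monkey saddles of the sections, as in the polyhedral example of \cite{dd,ds15}, and almost every plane misses them.

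As in \cite{ds15}, we read off the sections from a family of planar trees. Our trees come from double rotations of a torus of high dimension, which are studied in Sections~\ref{sec-rot} and~\ref{sec-ren}. Several ideas there are borrowed. Building a quasiperiodic environment from independent random layers follows V.\,Chulaevsky's work on localization \cite{chu}. The estimate for adding one layer is a form of noise sensitivity \cite{bks}. The induction on time scales is modeled on the renormalization of walks in random environments \cite{bk,sz}. The difference is that a fixed layer has no randomness left at long times, so that the cancellations have to be extracted from the direction of the plane. This gives only pairwise independence, which we use repeatedly, somewhat as in N.\,Nisan's generator \cite{nis}.

\section{Double rotations}\label{sec-rot}

Denote $\T=\R^d/\Z^d$. Distances are measured in the maximum norm, and $\theta=(\alpha,\beta)$ stands for a point of $\T\times\T$.

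\begin{definition}
Let $U\subset\T$ be an open set whose boundary has measure zero. The \emph{double rotation} $S:\T\to\T$ is given by $S(y)=y+\alpha+\beta$ for $y\in U$ and $S(y)=y+\alpha$ otherwise. It is \emph{of finite type} if the sets $S^n(\T)$ stabilize, and \emph{of infinite type} otherwise.
\end{definition}

\begin{definition}
The graph $\Gamma(y,\theta)$ has vertex set $\Z^2$ and one edge going out of each vertex $z=(z_1,z_2)$. This edge leads to $z+e_2$ if $y+z_1\alpha+z_2(\alpha+\beta)\in U$, and to $z+e_1$ otherwise.
\end{definition}

The graph is a forest, and its directed paths describe orbits of $S$. Stationary forests of this kind are studied in \cite{ck}. The curve going around such a forest with independent edges appears in \cite{tw}.

If $d=1$ and $U$ is an arc, then almost every double rotation is of finite type \cite{sia,bc}, and the exceptional parameters do not have full Hausdorff dimension \cite{afhs}. Numerical experiments led to the conjecture that finite type has full measure for $d=2$ as well, see \cite[Conjecture~5.1]{tru} and \cite[Problem~3.2]{volk}. In high dimension the situation is different.

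\begin{theorem}\label{rot}
For every $k\geqslant2$ there is $d_0(k)=O(k\log^3k)$ with the following property. For any $d\geqslant d_0(k)$ and $\varepsilon>0$ there exist a function $\phi\in C^k(\T)$ having $0$ as a regular value and a set $\Theta\subset\T\times\T$ of measure greater than $1-\varepsilon$ such that, for $U=\{\phi>0\}$ and every $\theta\in\Theta$:
\begin{enumerate}
\item $\Leb S^n(\T)\to0$, and so $S$ is of infinite type;
\item $\Gamma(y,\theta)$ is a one-ended tree for almost every $y$;
\item for some $\rho_n\in[0,1]$ and $\sigma_n^2\in[\frac18,\frac38]$, the distribution of
$$\frac1{\sigma_n\sqrt n}\Bigl(\sum_{0\leqslant t<n}1_U(S^ty)-\rho_nn\Bigr)$$
under the Lebesgue measure tends to the standard normal one.
\end{enumerate}
\end{theorem}

The proof will combine Propositions~\ref{layer} and~\ref{longer} below. We put
$$\gamma=\frac1{200},\qquad\vartheta=\frac\gamma{100},\qquad A=1000,\qquad B=\Bigl\lfloor\frac d{72(k+2)}\Bigr\rfloor,$$
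and assume that $B\geqslant C_0\log^3d$ with a sufficiently large absolute constant $C_0$. This determines $d_0(k)$.

All statements involve an integer $q$, which is assumed to be large in terms of $d$ and $k$. Constants $C,c>0$ depend only on $d$ and $k$, and on their subscript if they have one. A quantity is \emph{negligible} if it is at most $C_aq^{-a}$ for every $a$.

The function $\phi$ will be random. Take a large integer $b$ and set
$$b_j=b^{24^j},\qquad q_j=b_j^{24(k+2)},\qquad a_j=(q_{j-1}^{-2}-q_j^{-2})^{1/2}.$$
Then $q_j=q_{j-1}^{24}$, $a_j\leqslant b_j^{-k-2}$, and $q_j^B\leqslant b_j^{d/3}$. Fix $\zeta=\zeta_0*\zeta_0$ with real $\zeta_0\in C_c^\infty\bigl((-\frac12,\frac12)^d\bigr)$ and $\|\zeta\|_2=1$. Let $W_1,W_2,\ldots$ be independent white noises on $\T$, and let
$$\phi_j=b_j^{d/2}\zeta(b_j\,\cdot)*W_j,\qquad\phi=\sum_{j\geqslant1}a_j\phi_j.$$
Each \emph{layer} $\phi_j$ is a smooth stationary Gaussian field of variance one. Its restrictions to sets at distance at least $2/b_j$ are independent.

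Consider the field defined in the same way with $\zeta_0$ in place of $\zeta$. Its supremum over a cube of side $1/b_j$ has a Gaussian tail, uniformly in $j$. So this field is bounded by $b_j$ on $\T$ outside an event of probability $1/q_j$. Convolving once more, we get outside this event
\begin{equation}\label{bound}
|\partial^\ell\phi_j|\leqslant C_\ell b_j^{\ell+1}\quad\text{for all }\ell\geqslant0.
\end{equation}
Hence $\phi\in C^k$ almost surely. Bulinskaya's lemma \cite[Proposition~6.11]{aw} says that a $C^1$ random field from $\R^d$ to $\R^{d+1}$ with uniformly bounded one-point densities almost surely omits the value $0$. The Gaussian vector $(\phi(y),\nabla\phi(y))$ is non-degenerate, so $0$ is almost surely a regular value of $\phi$.

Given the first $j$ layers, the probability that $\phi(y)>0$ is
$$P_j(y)=\Phi\Bigl(q_j\sum_{1\leqslant i\leqslant j}a_i\phi_i(y)\Bigr),$$
where $\Phi$ is the normal distribution function. We have $P_0\equiv\frac12$. If the first $j$ layers satisfy \eqref{bound}, then $P=P_j$ and $q=q_j$ satisfy
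\begin{equation}\label{smooth}
|\partial^\ell P|\leqslant C_\ell q^{2\ell}\quad\text{for all }\ell\geqslant1.
\end{equation}

With a continuous $P:\T\to[0,1]$ and a pair $(y,\theta)$ we associate a random walk $X_t$ on $\Z$. Being at $x$ at time $t$, it moves to $x+1$ with probability $P(y+t\alpha+x\beta)$ and otherwise stays at $x$. Let $K_n(y,\theta)\in\ell^1(\Z)$ be the law of $X_n$ when $X_0=0$, and let $D_n(y,\theta)$ and $V_n(y,\theta)$ be its mean and variance.

The points $y+t\alpha+X_t\beta$ form a Markov chain on $\T$, whose transition operator is denoted by $\mathcal P$. Choose a stationary probability measure of this chain, and let $\rho=\rho(\theta)$ be the integral of $P$. The integral of $D_n$ is then $\rho n$. Thus
$$|D_n-\rho n|\leqslant\osc D_n,$$
where $\osc$ denotes the oscillation in $y$.

\begin{definition}
The pair $(P,\theta)$ is \emph{$(q,T,\lambda)$-diffusive} if, for all integers $n\in[q^A,T]$,
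$$\osc D_n\leqslant\lambda n^{1/2-2\gamma},\qquad\osc V_n\leqslant\lambda n^{1-\gamma},\qquad\sup_y|V_n-n/4|\leqslant\lambda n.$$
\end{definition}

Whenever this is used as a hypothesis, we assume $\lambda\leqslant\frac18$.

\begin{lemma}\label{basic}
Let $(P,\theta)$ be $(q,T,\lambda)$-diffusive, and let $t_0=q^{3A}\leqslant n\leqslant T$. Then for all $y$:
\begin{enumerate}
\item $\Pr(|X_n-\rho n|>s\sqrt n)\leqslant Ce^{-cs}$ for all $s>0$;
\item the $L^1$-Wasserstein distance from $K_n(y,\theta)$ to the normal law with mean $\rho n$ and variance $\sigma^2n$ is at most $Cn^{1/2-\gamma/6}$, where $\sigma^2\in[\frac18,\frac38]$ does not depend on $y$;
\item two independent walks started simultaneously at $x$ and $x'$ fail to meet within $n$ steps with probability at most
$C\bigl((|x-x'|+\sqrt{t_0})/\sqrt n\bigr)^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) for all $n\in[q^{2A},T]$. For $t\leqslant n$ we have $\E(X_t-\rho t)^2\leqslant n$, by the hypothesis if $t\geqslant q^A$ and trivially otherwise. So $\Pr(|X_t-\rho t|\geqslant2\sqrt n)\leqslant\frac14$ for every $y$. By the strong Markov property, $|X_t-\rho t|$ reaches $4\sqrt n$ by time $n$ with probability at most $\frac14\big/\frac34=\frac13$. Iterating this bound gives (1).

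For (2), put $n_1=\lfloor n^{1-\gamma}\rfloor$, $m=\lfloor n/n_1\rfloor$, and $\sigma^2=V_{n_1}(0,\theta)/n_1$. Consider the increments of $(X_t-\rho t)/\sqrt n$ over $m$ blocks of length $n_1$. Given the past, each has mean $O(m^{-1/2}n_1^{-2\gamma})$, second moment $\sigma^2n_1/n+O(m^{-1}n_1^{-\gamma})$, and third absolute moment $O(m^{-3/2})$. The remaining increment has $L^2$-norm $O(m^{-1/2})$. Replace the increments one by one with independent normal variables. By Taylor's formula, the expectation of a function whose first three derivatives are bounded by one changes by
$$O(m^{1/2}n_1^{-2\gamma}+n_1^{-\gamma}+m^{-1/2})=O(n^{-\gamma/2}).$$
Mollifying a Lipschitz function at scale $n^{-\gamma/6}$ gives (2).

For (3), let the walks move together once they have met. Their order is then preserved. Divide time into consecutive intervals of lengths $n_i=2^i\max(t_0,|x-x'|^2)$, $i\geqslant0$, and consider those that end by time $n$. Let $\delta_i$ be the distance between the walks at the start of the $i$th interval, and put $p_i=\Pr(\delta_i>0)$, $e_i=\E\delta_i/\sqrt{n_i}$. We have $\E\delta_{i+1}\leqslant\E\delta_i+p_i\osc D_{n_i}$. By (2), two independent walks at distance $\delta_i$ are in the same strict order after $n_i$ steps with probability at most $\frac12+C\delta_i/\sqrt{n_i}+o(1)$ as $q\to\infty$. Therefore
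$$e_{i+1}\leqslant2^{-1/2}e_i+o(1)p_i,\qquad p_{i+1}\leqslant Ce_i+\bigl(\tfrac12+o(1)\bigr)p_i.$$
For large $q$ these coefficients are bounded by those of a fixed matrix of spectral radius less than $2^{-1/3}$. Since $e_0,p_0\leqslant1$, we get $p_i\leqslant C2^{-i/3}$, which implies (3).
\end{proof}

We now add one layer. Its values at the relevant sites are independent provided that
\begin{equation}\label{sep}
\operatorname{dist}(t\alpha+x\beta,0)\geqslant2/b_j\quad\text{whenever }0<\max(|t|,|x|)\leqslant q_j^B.
\end{equation}
This fails for a set of $\theta$ of measure at most $Cq_j^{2B}b_j^{-d}\leqslant C/q_j$.

\begin{proposition}\label{layer}
Let $j\geqslant1$ and $q=q_j$. Fix $\theta$ satisfying \eqref{sep} and layers $\phi_1,\ldots,\phi_{j-1}$ satisfying \eqref{bound}. Suppose that $(P_{j-1},\theta)$ is $(q_{j-1},q^B,\lambda)$-diffusive. Then the probability that $\phi_j$ satisfies \eqref{bound} but $(P_j,\theta)$ is not $(q,q^B,\lambda+1/q)$-diffusive is negligible.
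\end{proposition}

\begin{proof}
Fix $y$ and $n\in[q^A,q^B]$. We call the walks defined by $P_{j-1}$ and $P_j$ old and new. The random variables $p_{t,x}=P_j(y+t\alpha+x\beta)$, $0\leqslant x\leqslant t<n$, are independent, and their means $\bar p_{t,x}$ are the old transition probabilities. Each has the form $\Phi(v+q a_j\xi)$ with a constant $v$ and a standard normal $\xi$. We have $(\Phi')^2\leqslant\Phi(1-\Phi)$, because $\Phi'(v)$ is the covariance of $\xi$ and $1_{\xi>v}$. So the Gaussian Poincar\'e inequality gives
\begin{equation}\label{poincare}
\Var p_{t,x}\leqslant q^2\,\E\,p_{t,x}(1-p_{t,x}).
\end{equation}

Let $f:\Z\to[0,1]$ be non-decreasing with Lipschitz constant $n^{-1/2}$. Let $u_t(x)$ be the expectation of $f(X_n)$ for the old walk started at $x$ at time $t$. It is non-decreasing in $x$. We claim that
$$0\leqslant g_t(x):=u_{t+1}(x+1)-u_{t+1}(x)\leqslant\eta:=Cn^{-1/24}.$$
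If $n-t-1\leqslant n^{1/4}$, this follows from the Lipschitz bound. Otherwise it follows from Lemma~\ref{basic}(3), since $q_{j-1}^{3A}\leqslant n^{1/8}$.

Let $\pi_t$ be the law of the new walk at time $t$. It is measurable with respect to the $\sigma$-algebra $\mathcal F_t$ generated by the $p_{t',x}$ with $t'<t$. The sequence $Z_t=\sum_x\pi_t(x)u_t(x)$ is a martingale with increments
$$Z_{t+1}-Z_t=\sum_x\pi_t(x)\,(p_{t,x}-\bar p_{t,x})\,g_t(x),$$
which are bounded by $\eta$. To estimate their variances, consider
$$Z_t'=\sum_{x,x'}\pi_t(x)\pi_t(x')\,|u_t(x)-u_t(x')|\in[0,1].$$
Two walks at different sites cannot reverse their order in one step. So the terms with $x\ne x'$ do not change on average, and
$$\E(Z'_{t+1}-Z'_t\mid\mathcal F_t)=2\sum_x\pi_t(x)^2g_t(x)\,\E\,p_{t,x}(1-p_{t,x}).$$
By \eqref{poincare}, $\E((Z_{t+1}-Z_t)^2\mid\mathcal F_t)$ is at most $q^2\eta/2$ times this quantity. Summing over time, we get $\E((Z_n-Z_{t-1})^2\mid\mathcal F_t)\leqslant q^2\eta$ for all $t\geqslant1$. The John--Nirenberg inequality for martingales \cite[Chapter~III]{gar} states that such a bound implies $\Pr(|Z_n-Z_0|>sq\sqrt\eta)\leqslant Ce^{-cs}$. Take $s=q$. Outside an event of negligible probability, the new and old expectations of $f(X_n)$ differ by at most $Cq^2n^{-1/48}$.

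Let $\rho$ refer to the old walk. The law $\E\pi_n$ is that of the old walk. By Lemma~\ref{basic}(1) and Markov's inequality, $\pi_n$ gives negligible mass to $\{|x-\rho n|>q\sqrt n\}$, again outside an event of negligible probability. Truncate the function $(x-\rho n)/\sqrt n$ at the levels $\pm q$. The result and its square are linear combinations, with coefficients $O(q^2)$, of at most three functions $f$ as above. So the passage from the old walk to the new one changes $D_n/\sqrt n$ and $V_n/n$ at the point $y$ by at most
$$Cq^4n^{-1/48}\leqslant n^{-2\gamma}/(4q).$$
Under \eqref{smooth}, both functions have Lipschitz constant $q^{O(1)}$ in $y$. A union bound over $n$ and over a net of $q^{O(1)}$ points $y$ completes the proof.
\end{proof}

Before the next layer is added, the range of times has to be extended far beyond the one in \eqref{sep}. This is done by the following statement, which is proved in Section~\ref{sec-ren}. The function $P$ in it is not random.

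\begin{proposition}\label{longer}
Let $P$ satisfy \eqref{smooth}, and let $q^B\leqslant T\leqslant q^{24B}$. The set of $\theta$ for which $(P,\theta)$ is $(q,T,\lambda)$-diffusive but not $(q,T^{1+\vartheta},\lambda+1/q)$-diffusive has measure at most $1/q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{rot}]
Choose $\theta$ uniformly and independently of the layers. Put $\lambda_j=C_1\sum_{1\leqslant i\leqslant j}1/q_i$, where $C_1=1+\lceil\log24/\log(1+\vartheta)\rceil$. Let $\mathcal E_j$ be the event that, for all indices $1\leqslant i\leqslant j$, conditions \eqref{bound} and \eqref{sep} hold and $(P_i,\theta)$ is $(q_i,q_i^{24B},\lambda_i)$-diffusive. The pair $(P_0,\theta)$ is diffusive for all $T$ with $\lambda=0$, and $q_{j-1}^{24B}=q_j^B$. Applying Proposition~\ref{layer} once and Proposition~\ref{longer} at most $C_1-1$ times, we get $\Pr(\mathcal E_{j-1}\setminus\mathcal E_j)\leqslant C/q_j$. If $b$ is large, all $\lambda_j$ are less than $\frac18$, and $\mathcal E=\bigcap\mathcal E_j$ has probability greater than $1-\varepsilon$.

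We use the coordinates $t=z_1+z_2$, $x=z_2$ on $\Gamma(y,\theta)$. Let $\Omega_n$ be the set of $y$ for which the directed paths starting at $x=0$ and $x=1$ at time $0$ have not merged by time $n$. Condition on $\theta,\phi_1,\ldots,\phi_j$, and assume $\mathcal E_j$. By \eqref{sep}, the edges that these paths can use before time $q_j^B$ are independent, with probabilities given by $P_j$. So the paths are independent $P_j$-walks until they meet. By Lemma~\ref{basic}(3), the conditional expectation of $\Leb\Omega_{q_j^B}$ is at most $Cq_j^{A-B/3}$. The sets $\Omega_n$ decrease, hence $\Leb\Omega_n\to0$ almost surely on $\mathcal E$.

Given $y$, let $x$ be the largest starting point whose path has merged with that of $0$ by time $n$. Then $y+x\beta\in\Omega_n$ and $S^n(y+x\beta)=S^n(y)$. Thus $S^n(\T)=S^n(\Omega_n)$. A piecewise translation does not increase measure, and each $S^n(\T)$ has positive measure, so (1) follows.

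For almost every $y$, none of the points $y+t\alpha+x\beta$ lies in $\bigcap\Omega_n$ or in $\bigcap S^n(\T)$. Then any two forward paths merge, and each vertex is reached from finitely many others. This is (2).

For (3), given a large $n$, take the least $j$ with $n\leqslant q_j^B$. Then $n\geqslant q_j^{3A}$. Condition as above, and take $\rho_n,\sigma_n$ from Lemma~\ref{basic}(2) for $P_j$. The number of visits of the orbit of $y$ to $U$ has conditional law $K_n(y,\theta)$. The numbers for $y$ and $y'$ are conditionally independent, except for a set of pairs of measure at most $Cn^2b_{j+1}^{-d}\leqslant Cn^{-2}$. Apply a bounded Lipschitz function to the expression in (3) and integrate over $y$. The conditional mean of the result tends to the normal expectation, and the conditional variance is $O(n^{-2})$. The Borel--Cantelli lemma, applied to a countable family of test functions, gives (3) almost surely on $\mathcal E$.

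It remains to choose $\phi$ by Fubini's theorem.
\end{proof}

\section{Renormalization of the walks}\label{sec-ren}

In this section we prove Proposition~\ref{longer}, so $P$ and $T$ are as in that statement. The plan is as follows. During $m$ blocks of time $n$, the law of the walk spreads over about $m^{3/2}$ cells of size $n\times\sqrt n$. If the errors made in these cells enjoy square root cancellation, the total error grows like $m^{1/4}$, which is slower than the diffusive rate $m^{1/2}$. We obtain the cancellation by varying $\theta$. The errors themselves depend on $\theta$, so we first need to control this dependence.

Matrices indexed by $\Z$ act on $\ell^\infty(\Z)$, and their norm is the largest $\ell^1$-norm of a row. In the next two lemmas, $(P,\theta_0)$ is $(q,T,\lambda)$-diffusive, $\rho=\rho(\theta_0)$, and $t_0=q^{3A}$.

\begin{lemma}\label{compare}
Let $t_0^2\leqslant n\leqslant T$. Let $\mu$ be an integer with $|\mu-\rho n|\leqslant n^{1/2-\gamma/6}$, and let $\nu=\lfloor2\sigma^2n\rfloor$ with $\sigma$ from Lemma~\ref{basic}. Denote by $G$ the transition matrix of the walk whose steps have the law of $\mu-\nu+\operatorname{Bin}(2\nu,\frac12)$. Let $H_0,H_1,\ldots$ be stochastic matrices such that each $H_l(x,x+\cdot)$ equals $K_n(y,\theta_0)$ for some $y$, and
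\begin{equation}\label{modulus}
\|H_l(x,\cdot)-H_l(x',\cdot)\|_1\leqslant C\bigl((|x-x'|+\sqrt{t_0})/\sqrt n\bigr)^{2/3}.
\end{equation}
Then $\|(H_l-G)H_{l+1}\|\leqslant n^{-\gamma/10}$ and $\|H_0\cdots H_i-G^iH_i\|\leqslant in^{-\gamma/10}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(2) and the normal approximation of the binomial law, corresponding rows of $H_l$ and $G$ can be coupled at mean distance at most $Cn^{1/2-\gamma/6}$. Now \eqref{modulus} and Jensen's inequality give $\|(H_l-G)H_{l+1}\|\leqslant Cn^{-\gamma/9}$. The second claim follows from the identity
\begin{equation}\label{tele}
H_0\cdots H_i=G^iH_i+\sum_{0\leqslant l<i}G^l\,(H_l-G)H_{l+1}\cdot H_{l+2}\cdots H_i.\qedhere
\end{equation}
\end{proof}

\begin{definition}
A function on a subset of a Euclidean space, with values in $\R$ or $\ell^1(\Z)$, is \emph{tame} if, for every $a$, it is uniformly within $C_aq^{-a}$ of a polynomial of degree at most $C_a$.
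\end{definition}

As with negligibility, the point is that $C_a$ depends only on $a$, $d$, and $k$. Recall Markov's inequality: a polynomial of degree $\ell$ bounded by $1$ on $[-1,1]$ has derivative bounded by $\ell^2$ there. Hence, if $f$ is tame and bounded by $1$ on a segment $[p-v,p+v]$, then
\begin{equation}\label{markov}
\|f(p+\kappa v)-f(p)\|\leqslant C(\kappa+q^{-24B})\quad\text{for }0\leqslant\kappa\leqslant1.
\end{equation}
In each application, our upper bound for $\kappa$ will exceed $q^{-24B}$.

Write $\theta-\theta_0=(\Delta\alpha,\Delta\beta)$ in the universal cover. The natural boxes for time $n$ are
$$\mathcal B_n(y_0,r)=\bigl\{(y,\theta)\;;\;|y-y_0|\leqslant r,\ \ n|\Delta\alpha+\rho\Delta\beta|\leqslant r,\ \ \sqrt n\,|\Delta\beta|\leqslant r\bigr\}.$$

\begin{lemma}\label{tame}
Let $R=q^{\lceil C_2\log^2B\rceil}$ with a suitable absolute constant $C_2$. For every power of two $n\leqslant T$ and every $y_0$, the function $K_n$ is tame on $\mathcal B_n(y_0,1/R)$. Everywhere on this box, $K_n$ gives negligible mass to $\{|x-\rho n|>R\sqrt n\}$.
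\end{lemma}

\begin{proof}
Denote by $\mathrm H(n,r,\Lambda)$ the same assertion with $r$ in place of $1/R$ and $\Lambda\sqrt n$ in place of $R\sqrt n$.

By \eqref{smooth}, the derivatives of $K_n$ of order $\ell$ in $(y,\theta)$ have norm at most $C_\ell(n^2q^2)^\ell$. So Taylor's formula gives $\mathrm H(n,t_0^{-5},2t_0)$ for $n\leqslant2t_0^2$; the bound on the mass is trivial here. We will show that, for $n\geqslant t_0^2$, $m\leqslant n^{\gamma/20}$, $mn\leqslant T$, and $q\leqslant\Lambda\leqslant q^B$,
\begin{equation}\label{step}
\mathrm H(n,r,\Lambda)\ \text{ implies }\ \mathrm H(mn,r',q\Lambda),\quad\text{where }r'=r/(q^2\Lambda).
\end{equation}
Any power of two up to $q^{24B}$ is reached in $O(\log B)$ such steps, so the lemma will follow.

Let $(y,\theta)\in\mathcal B_{mn}(y_0,r')$. For $0\leqslant l<m$ define stochastic matrices by
$$J_l(x,x+\cdot)=K_n(y+ln\alpha+x\beta,\theta),\qquad H_l(x,x+\cdot)=K_n(y+ln\alpha+x\beta,\theta_0).$$
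Then $K_{mn}(y,\theta)$ is the row of $J_0\cdots J_{m-1}$ with index $0$. Since $(y',\theta)\in\mathcal B_n(y',r'/\sqrt m)$ for every $y'$, inequality \eqref{markov} gives
\begin{equation}\label{JH}
\|J_l-H_l\|\leqslant\frac C{q^2\Lambda\sqrt m}.
\end{equation}

The matrices $H_l$ satisfy \eqref{modulus}. Indeed, we may assume $1\leqslant|x-x'|\leqslant\sqrt n$. By \eqref{markov}, the laws $K_n(y'+(x'-x)\beta,\theta_0)$ and $K_n(y'+(x'-x)\beta_0,\theta_0)$ differ by at most $C|x-x'|/\sqrt n$. After this replacement Lemma~\ref{basic}(3) applies. So we can use Lemma~\ref{compare} with $\mu=\lfloor\rho n\rfloor$. The resulting matrix $G$ does not depend on $(y,\theta)$, and $mn^{-\gamma/10}\leqslant\min(1/m,1/q)$.

Each row of $J_l-H_l$ has zero sum and, up to a negligible error, is supported on an interval of length $2\Lambda\sqrt n$. Neighboring rows of $G^i$ differ by at most $C/\sqrt{in}$ in $\ell^1$. Together with \eqref{JH} and Lemma~\ref{compare}, this gives for $l<l'\leqslant m$
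$$\|(J_l-H_l)H_{l+1}\cdots H_{l'-1}\|\leqslant\frac C{q^2\sqrt{m(l'-l)}}.$$
The sum of these bounds over $l<l'$ is at most $1/q$. Consider the identity
$$J_0\cdots J_{l'-1}=H_0\cdots H_{l'-1}+\sum_{l<l'}J_0\cdots J_{l-1}\cdot(J_l-H_l)H_{l+1}\cdots H_{l'-1}.$$
Start with $l'=m$ and apply it repeatedly to the initial product of $J$'s. After $\ell$ rounds, the terms that still contain such a product have total norm at most $q^{-\ell}$. In the other terms, expand each product of consecutive $H$'s by \eqref{tele}, applied repeatedly to the final factor $H_{l+2}\cdots H_i$. Each round again gains a factor $1/q$. We conclude that, for any $a$, the product $J_0\cdots J_{m-1}$ is within $q^{-a}$ of a signed sum of at most $q^{C_a}$ products of $m$ matrices. In each of them the $l$th factor is $J_l$, $H_l$, or $G$, and at most $C_a$ factors differ from $G$. The list of products does not depend on $(y,\theta)$.

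Any product whose $l$th factor is $J_l$, $H_l$, or $G$ defines a Markov chain $x_0=0,x_1,\ldots,x_m$. Its steps are $O(n)$, and they lie within $\Lambda\sqrt n$ of $\rho n$ except with negligible probability. Their conditional means lie within $C\sqrt{n/m}$ of $\rho n$; for $J_l$ this follows from \eqref{JH}. By Azuma's inequality, except with negligible probability,
\begin{equation}\label{tube}
|x_l-\rho ln|\leqslant q\Lambda\sqrt{mn}\quad\text{for all }l\leqslant m.
\end{equation}
For the product $J_0\cdots J_{m-1}$, this is the bound on the mass required in \eqref{step}.

It also shows that, in each product of our sum, the rows of $J_l$ and $H_l$ with indices violating \eqref{tube} can be deleted at a negligible cost. For the remaining indices $x$, the affine map $(y,\theta)\mapsto(y+ln\alpha+x\beta,\theta)$ takes $\mathcal B_{mn}(y_0,r')$ into a box $\mathcal B_n(y',r)$, because $(2+q\Lambda)r'\leqslant r$. So these rows are tame on $\mathcal B_{mn}(y_0,r')$. Each product has at most $C_a$ non-constant factors. Replacing their rows by sufficiently accurate polynomials, we see that $K_{mn}$ is tame.
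\end{proof}

We turn to the cancellations. Fix a real Schwartz function $\Psi$ on $\R^d$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]^d$ and vanishes outside $[-1,1]^d$, and put $\Psi_L(y)=L^d\Psi(Ly)$. The degree of a trigonometric polynomial means its largest degree in one variable. The next lemma will be used with $s$ of order $\log d$. The obvious estimate would lose a factor $L^d$, which is too much for us.

\begin{lemma}\label{sums}
Let $h$ be a real trigonometric polynomial on $\T$ of degree at most $L$, with zero mean and $|h|\leqslant1$. Put $\Sigma_I(y,u)=\sum_{0\leqslant i<I}h(y+iu)$. If $I$ is a product of $s$ positive integers not exceeding $\kappa$, then
$$\int_\T\|\Sigma_I(\cdot,u)\|_\infty^2\,du\leqslant(CL)^{s+2}\kappa^{\log_2(2d)}I.$$
\end{lemma}

\begin{proof}
Put $e_p(I)=I^{-1}\int\|\Sigma_I(\cdot,u)\|_p^2\,du$. The points $y+iu$ are pairwise independent, so $e_2(I)\leqslant1$. Also $e_p(1)\leqslant1$. We claim that, for $\ell\leqslant\kappa$ and $p\geqslant2$,
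\begin{equation}\label{rec}
e_{2p}(\ell I)\leqslant2L\,e_{2p}(I)+C\kappa\,e_p(I).
\end{equation}
Expanding the square, we get
$$\|\Sigma_{\ell I}(\cdot,u)\|_{2p}^2\leqslant\sum_{0\leqslant i,i'<\ell}\bigl\|\Sigma_I(\cdot+iIu,u)\,\Sigma_I(\cdot+i'Iu,u)\bigr\|_p.$$
By the Cauchy--Schwarz inequality, the pairs with $|i-i'|<L$ give the first term of \eqref{rec}.

For the other pairs, cut $\T$ into cubes $Q$ of side $1/(IL)$, and put $\Sigma_Q^*(y)=\sup_{u\in Q}|\Sigma_I(y,u)|$. If $u$ is uniform in $Q$, then $(i-i')Iu$ has density at most $2^d$ on $\T$. So the average of the $(i,i')$ term over $Q$ is at most $2^d\|\Sigma^*_Q\|_p^2$. As a function of $u$, the sum $\Sigma_I$ has degree at most $IL$, and is therefore reproduced by convolution with $\Psi_{2IL}$. The function $\Psi^*(u)=\sup_{|u'|\leqslant1/(IL)}|\Psi_{2IL}(u+u')|$ has integral at most $C$. Hence, for every $u\in Q$,
$$\|\Sigma_Q^*\|_p^2\leqslant C\int_{\R^d}\Psi^*(u-u')\,\|\Sigma_I(\cdot,u')\|_p^2\,du'.$$
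Integrating over $u\in\T$ gives $\sum_Q\Leb(Q)\|\Sigma^*_Q\|_p^2\leqslant CIe_p(I)$, which proves \eqref{rec}.

By induction on $s$ we obtain $e_{2^i}(I)\leqslant(CL)^s\kappa^i$. Take $p=2^i\in[d,2d)$ and apply Nikolskii's inequality $\|f\|_\infty\leqslant CL^{d/p}\|f\|_p$, valid for trigonometric polynomials of degree at most $L$.
\end{proof}

From now on we put
$$\tau=\frac1{200},\qquad s=\lceil\tau^{-1}\log_2(2d)\rceil,\qquad L=R^4,\qquad m=\lceil T^{2\vartheta}\rceil.$$
Since $T\geqslant q^B$ and $B\geqslant C_0\log^3d$, we have
\begin{equation}\label{room}
L^{s+4}\leqslant m^\tau.
\end{equation}

\begin{lemma}\label{family}
Let $Q$ be a parallelepiped, and let $u:Q\to\T$ be such that $Lu$ takes the normalized Lebesgue measure to the Lebesgue measure. Let $h_\theta$, $\theta\in Q'\subset Q$, be trigonometric polynomials as in Lemma~\ref{sums}. Suppose that $\theta\mapsto h_\theta(y)$ is tame on $Q'$ for every $y$. Then, for all $\theta\in Q'$ outside a set of measure $m^{-\tau}\Leb(Q)$,
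$$\Bigl\|\sum_{0\leqslant i<I}h_\theta\bigl(\cdot+iu(\theta)\bigr)\Bigr\|_\infty\leqslant m^{3\tau}\sqrt I\quad\text{for all }I\leqslant m.$$
\end{lemma}

\begin{proof}
Suppose first that $h_\theta=h$ does not depend on $\theta$. A power of two $I\leqslant m$ is a product of $s$ factors not exceeding $2m^{1/s}$. By Lemma~\ref{sums} and \eqref{room}, the inequality $\|\Sigma_I(\cdot,Lu)\|_\infty\leqslant L^{-1}m^{2\tau}\sqrt I$ fails on a set of relative measure at most $Cm^{-2\tau}$. A progression with step $u$ splits into at most $L$ progressions with step $Lu$. Each of these splits into pieces whose lengths are distinct powers of two. So the required sums are at most $4m^{2\tau}\sqrt I$ outside a set of relative measure $Cm^{-2\tau}\log m$.

In general, all the functions $\theta\mapsto h_\theta(y)$ are within $1/m$ of a space of functions on $Q'$ of dimension $\ell\leqslant C$. Fix a basis of this space. Choose $\theta_1,\ldots,\theta_\ell\in Q'$ at which the absolute value of the determinant of the basis values is at least half of its supremum. Cramer's rule gives coefficients $|c_i(\theta)|\leqslant2$, independent of $y$, such that
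$$\Bigl\|h_\theta-\sum_ic_i(\theta)h_{\theta_i}\Bigr\|_\infty\leqslant C/m\quad\text{for }\theta\in Q'.$$
It remains to apply the first case to each $h_{\theta_i}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{longer}]
Let $\mathcal S$ be the closed set of $\theta$ for which $(P,\theta)$ is $(q,T,\lambda)$-diffusive. Let $n$ be a power of two with $T^{1-\vartheta}\leqslant n<2T^{1-\vartheta}$, and let $w=\lfloor\sqrt n\rfloor$. Note that $m^2n^{-\gamma/10}\leqslant1$. Let $g$ be either $D_n/n^{1/2-2\gamma}$ or $V_n/n^{1-\gamma}$, so that $\osc g\leqslant\frac18$ on $\mathcal S$. The main task is to show that, for $\theta\in\mathcal S$ outside a set of measure $1/(2q)$,
\begin{equation}\label{mix}
\osc\sum_{0\leqslant i<l}\mathcal P^{in}g\leqslant l^{1/3}\quad\text{whenever }\sqrt m/3\leqslant l\leqslant m.
\end{equation}

Consider
$$h(y,\theta)=\mathcal P^ng=\sum_xK_n(y,\theta)(x)\,g(y+n\alpha+x\beta,\theta).$$
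For any $\theta_0\in\mathcal S$ this function is tame on the boxes $\mathcal B_n(y_0,R^{-3})$. Indeed, by Lemma~\ref{tame} only the terms with $|x-\rho n|\leqslant R\sqrt n$ matter, and for them the argument of $g$ stays in a box $\mathcal B_n(y',1/R)$.

For $\theta\in\mathcal S$, let $h_\theta$ be the convolution in $y$ of $h-\int h\,dy$ with $\Psi_L$. This kernel reproduces polynomials, and it decays rapidly at the scale $1/L=R^{-4}$, whereas $h$ is tame on cubes of radius $R^{-3}$. So $h_\theta$ differs negligibly from $h-\int h\,dy$. In particular, $h_\theta$ satisfies the assumptions of Lemma~\ref{sums}. Integration in $y$ preserves tameness in $\theta$.

\smallskip
\emph{Cancellation in space.} For an integer $\kappa$, let $\mathcal S_\kappa$ be the set of $\theta\in\mathcal S$ with $\lfloor D_n(0,\theta)/w\rfloor=\kappa$. Tile $\T\times\T$ by the parallelepipeds on which the vector
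$$\bigl(L(n\alpha+\kappa w\beta),\ Lw\beta\bigr)\in\R^{2d}$$
ranges over a unit cube of the integer lattice. Suppose that a tile $Q$ contains $\theta_0\in\mathcal S_\kappa$. Then $|\rho(\theta_0)n-\kappa w|\leqslant2w$, so $\{y\}\times Q\subset\mathcal B_n(y,3/L)$ for every $y$. We apply Lemma~\ref{family} with $Q'=Q\cap\mathcal S_\kappa$ and $u=w\beta$. Outside a set of measure $m^{-\tau}\Leb(Q)$ it gives
\begin{equation}\label{space}
\Bigl\|\sum_{0\leqslant j<I'}h_\theta(\cdot+jw\beta)\Bigr\|_\infty\leqslant m^{3\tau}\sqrt{I'}\quad\text{for all }I'\leqslant m.
\end{equation}
By Lemma~\ref{tame}, $|D_n(0,\theta)-\kappa w|\leqslant3Rw$ on the whole of $Q$. So each $\theta$ belongs to such a tile for at most $7R$ values of $\kappa$. Hence \eqref{space} holds on $\mathcal S$ outside a set of measure $7Rm^{-\tau}\leqslant1/(4q)$.

\smallskip
\emph{Cancellation in time.} Fix $\beta$ and cut the torus of the variable $\alpha$ into cubes of side $1/(Ln)$. Let $\theta,\theta_0\in\mathcal S$ lie in the same cube, and let $n_1$ be a power of two with $n^{1-\gamma}\leqslant n_1<2n^{1-\gamma}$. Lemma~\ref{tame} and \eqref{markov}, with $\kappa\leqslant R^{-3}n_1/n$, give $|D_{n_1}(0,\theta)-D_{n_1}(0,\theta_0)|\leqslant C\sqrt{n_1}\,n^{-\gamma}$. At both points $\osc D_{n_1}$ obeys the same bound. Therefore
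$$n\,|\rho(\theta)-\rho(\theta_0)|\leqslant Cn^{1/2-\gamma/2}.$$
So the single integer $\mu=\lfloor\rho(\theta_0)n\rfloor$ is admissible in Lemma~\ref{compare} for all points of $\mathcal S$ in the cube.

Put $u=n\alpha+\mu\beta$. For each power of two $I'\leqslant m$, apply Lemma~\ref{family} on the cube to the sums in \eqref{space} divided by $m^{3\tau}\sqrt{I'}$. Here $Q'$ consists of the points of $\mathcal S$ where \eqref{space} holds. We discard a set of relative measure at most $Cm^{-\tau}\log m\leqslant1/(4q)$, and on the rest of $Q'$ we obtain
\begin{equation}\label{rect}
\Bigl\|\sum_{0\leqslant i<I}\ \sum_{0\leqslant j<I'}h_\theta(\cdot+iu+jw\beta)\Bigr\|_\infty\leqslant4m^{6\tau}\sqrt{II'}\quad\text{for all }I,I'\leqslant m.
\end{equation}
By Fubini's theorem, it now suffices to deduce \eqref{mix} from \eqref{rect}.

\smallskip
\emph{Summation by parts.} The $n$-step transition matrices of the walk satisfy \eqref{modulus}, by Lemma~\ref{basic}(3). Lemma~\ref{compare} gives, for $i<m$,
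$$\mathcal P^{(i+1)n}g(y)=\sum_xG^i(0,i\mu+x)\,h(y+iu+x\beta,\theta)+O(mn^{-\gamma/10}).$$
Write $x=jw+x_0$ with $0\leqslant x_0<w$. Up to a term independent of $y$ and an error $O(1)$, the sum in \eqref{mix} is the average over $x_0$ of
$$\sum_{1\leqslant i<l-1}\ \sum_jc(i,j)\,h_\theta(y+x_0\beta+iu+jw\beta),$$
where
$$c(i,j)=wG^i(0,i\mu+jw+x_0)=w\int_{-1/2}^{1/2}\cos^{2\nu i}(\pi\xi)\,\cos\bigl(2\pi(jw+x_0)\xi\bigr)\,d\xi.$$
We have $\cos^{2\nu i}(\pi\xi)\leqslant e^{-cni\xi^2}$. A difference in $i$ costs a factor $Cn\xi^2$ under the integral, and a difference in $j$ costs $C\sqrt n|\xi|$. Hence
$$|\Delta_i^{p}\Delta_j^{p'}c(i,j)|\leqslant Ci^{-1/2-p-p'/2}\quad\text{for }p,p'\in\{0,1\}.$$
In the range $I\leqslant i<2I$, the terms with $|j|>q\sqrt I$ are negligible. On the remaining rectangle, all sums of $h_\theta$ over subrectangles are at most $Cq^{1/2}m^{6\tau}I^{3/4}$, by \eqref{rect}. Abel summation in both variables multiplies this bound by at most $CqI^{-1/2}$. Summing over powers of two $I\leqslant l$, we bound the oscillation in \eqref{mix} by $Cq^{3/2}m^{6\tau}l^{1/4}\leqslant Cm^{7\tau}l^{1/4}\leqslant Cl^{0.32}$. This proves \eqref{mix}.

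\smallskip
\emph{Conclusion.} Suppose that \eqref{mix} holds for both choices of $g$, and let $T<t\leqslant T^{1+\vartheta}$. Write $t=ln+n'$ with $n\leqslant n'<2n$. Then $\sqrt m/3\leqslant l\leqslant m$. Since $D_t=\sum_{i<l}\mathcal P^{in}D_n+\mathcal P^{ln}D_{n'}$, we get
$$\osc D_t\leqslant2l^{1/3}n^{1/2-2\gamma}\leqslant t^{1/2-2\gamma}/q.$$
Subtract from each of the $l+1$ increments of the walk its conditional mean. The sum of the resulting martingale differences is within $Cl\,n^{1/2-2\gamma}$ of $X_t-\rho t$, and its variance is $\widetilde V=\sum_{i<l}\mathcal P^{in}V_n+\mathcal P^{ln}V_{n'}$. Thus
$$|V_t-\widetilde V|\leqslant Ct\sqrt m\,n^{-2\gamma}\leqslant t^{1-\gamma}/(4q).$$
Moreover, $|\widetilde V-t/4|\leqslant\lambda t$ and $\osc\widetilde V\leqslant2l^{1/3}n^{1-\gamma}\leqslant t^{1-\gamma}/(2q)$. So all three conditions of diffusivity hold at time $t$ with $\lambda+1/q$.
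\end{proof}

\section{Plane sections of the hypersurface $F=0$}

Let $N=d+2$. We denote by $G_{N,2}$ the Grassmannian of $2$-planes in $\R^N$ with its invariant probability measure. For the function \eqref{F} on $\R^2/\Z^2\times\T$, we denote the zero level by $M$ and its preimage in $\R^N$ by $\widehat M$.

\begin{theorem}\label{main}
Let $k\geqslant2$, $N\geqslant d_0(k)+2$, and $\varepsilon>0$. There exist $\psi\in C^\infty(\T)$ and a set $\mathcal C\subset G_{N,2}$ of measure greater than $1-\varepsilon$ such that:
\begin{enumerate}
\item $M$ is an embedded closed topological hypersurface, and $dF\ne0$ on $M$ outside a $C^k$ submanifold of dimension $N-3$;
\item for every direction in $\mathcal C$, almost every plane of this direction meets $\widehat M$ transversally along a single curve, which passes within a bounded distance of every point of the plane;
\item for every direction in $\mathcal C$ and every $c\ne0$, the connected components of $\{F=c\}$ in all planes of this direction have uniformly bounded diameter.
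\end{enumerate}
\end{theorem}

We have $F(z,y)=f(z,\psi(y))$, where
$$f(z,s)=-4\sin\pi z_1\,\sin\pi z_2\,\sin\pi(z_1+z_2)+s\,(\sin2\pi z_2-\sin2\pi z_1).$$
The set $\{f(\cdot,0)\geqslant0\}$ is the union of the triangles $\Delta_z$, $z\in\Z^2$, with vertices $z$, $z-e_1$, $z-e_2$. Three of them meet at each $z\in\Z^2$, namely $\Delta_z$, $\Delta_{z+e_1}$, and $\Delta_{z+e_2}$. Fix a small open disc $O$ centered at the origin. The terms island, bridge, and cape below are taken from \cite{ds15}.

\begin{lemma}\label{islands}
There is $s_0>0$ with the following property. Let $s$ be a smooth function on $\R^2$ such that
\begin{equation}\label{slow}
|s|\leqslant s_0,\qquad|\nabla s|\leqslant s_0\sqrt{|s|}.
\end{equation}
Then all zeros of $f(z,s(z))$ are regular, except for the points of $\Z^2$ at which $s=0$. If there are no such points, the set $\{f(z,s(z))\geqslant0\}$ has the following form.

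Outside $O+\Z^2$ it consists of disjoint topological discs, the \emph{islands}, each close to one of the triangles $\Delta_z$ with the corners cut off. In the closure of $O+z$, $z\in\Z^2$, it consists of two discs. One of them, the \emph{bridge}, joins the island of $\Delta_z$ to that of $\Delta_{z+e_2}$ if $s(z)>0$, and to that of $\Delta_{z+e_1}$ if $s(z)<0$. The other, the \emph{cape}, is attached to the third island along an arc.
\end{lemma}

\begin{proof}
Outside $O+\Z^2$ our function is $C^1$-close to $f(z,0)$, whose zeros there are regular and transverse to the boundary circles. This gives the islands, and it remains to consider $O$.

Give weight $1$ to $z$ and weight $2$ to $s$. The leading part of $f$ at the origin is
$$p(z,s)=2\pi s(z_2-z_1)-4\pi^3z_1z_2(z_1+z_2).$$
If $p=0$ and $\nabla_zp=0$, then both summands vanish by Euler's identity. For $s\ne0$ this forces $z=0$, where $\nabla_zp\ne0$. For $s=0$ the only critical point is $z=0$. So, by homogeneity, $|\nabla_zf|\geqslant c(|z|^2+|s|)$ on the zero set of $f$ near the origin. On the other hand, \eqref{slow} gives $|\partial_sf\cdot\nabla s|\leqslant Cs_0|z|\sqrt{|s|}$. This proves the claim about regularity.

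The functions $s(\kappa z)$, $0\leqslant\kappa\leqslant1$, all satisfy \eqref{slow}. If $s(0)\ne0$, the corresponding zero sets in $O$ are therefore isotopic, and we may assume that $s$ is constant. Exchanging $z_1$ and $z_2$ if necessary, we assume $s>0$.

By \eqref{F}, $f$ is now an eigenfunction of the elliptic operator $\partial_1^2-\partial_1\partial_2+\partial_2^2$ with eigenvalue $-4\pi^2$. By the Poincar\'e inequality, no closed curve of zeros fits in the small disc $O$. So the zero set in $O$ consists of three arcs. We have $f\geqslant0$ on the radii of directions $(-1,-1)$ and $(-1,2)$, which lead into $\Delta_0$ and $\Delta_{e_2}$. Since $f$ is odd in $z$, we have $f\leqslant0$ on the opposite radii, which enclose the corner of $\Delta_{e_1}$. This determines the arcs as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Almost every direction is that of the planes
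$$\Pi(y,\theta)=\bigl\{\bigl(z,\ y+z_1\alpha+z_2(\alpha+\beta)\bigr)\;;\;z\in\R^2\bigr\}$$
for a unique $\theta\in\R^{2d}$. Choose $K$ so that the directions with $|\theta|\leqslant K$ have measure greater than $1-\varepsilon/2$. Take $\phi$ and $\Theta$ from Theorem~\ref{rot}. Let $\mathcal C$ consist of the directions with $|\theta|\leqslant K$ for which both $\theta$ and $-\theta$ project to $\Theta$. If the measure of $\Theta$ is close enough to $1$, then the measure of $\mathcal C$ exceeds $1-\varepsilon$.

We need a smooth function having the same sign as $\phi$. By Whitney's approximation theorem, there is a smooth function $\widetilde\phi$ on $\{\phi\ne0\}$ with
$$|\widetilde\phi-\phi|+|\nabla\widetilde\phi-\nabla\phi|\leqslant\min(|\phi|/2,\phi^2).$$
Extended by zero, it is a $C^1$ function with the same sign as $\phi$, and $0$ is its regular value. Let $\chi_i$ be smooth odd functions that vanish on $[-1/i,1/i]$ and strictly increase outside. Each $\chi_i\circ\widetilde\phi$ is smooth. Hence so is $\chi\circ\widetilde\phi$, where $\chi=\sum\delta_i\chi_i$ and the numbers $\delta_i>0$ decrease fast enough. The function $\chi$ is strictly increasing. We put $\psi=\delta\,(\chi\circ\widetilde\phi)^3$. If $\delta>0$ is small, the restriction of $\psi$ to every plane $\Pi(y,\theta)$ with $|\theta|\leqslant K$ satisfies \eqref{slow}.

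By Lemma~\ref{islands} with constant $s$, we have $dF\ne0$ on $M$ outside $\{0\}\times\{\phi=0\}$. Near this set, $\psi$ can be taken for one of the local topological coordinates on $\T$. So (1) reduces to the claim that $\{f=0\}\subset\R^3$ is a topological surface near the origin. With $u=\pi(z_1+z_2)$ and $v=\pi(z_2-z_1)$ we have
$$f=2\sin v\,\bigl(s\cos u+\sin u\tan(v/2)\bigr)-2\sin u\,(1-\cos u).$$
This is $v's'-u'^3$ in suitable smooth local coordinates, and the zero set is the graph $u'=(v's')^{1/3}$.

Fix a direction in $\mathcal C$. For almost every $y$, the function $\psi$ does not vanish at the points of $\Pi(y,\theta)$ with $z\in\Z^2$, and $\Gamma(y,\theta)$ is a one-ended tree. By Lemma~\ref{islands} the section is transverse, and two islands are joined by a bridge exactly when the corresponding vertices of $\Gamma(y,\theta)$ are joined by an edge. A one-ended locally finite tree is a ray with finite trees attached. So $\{F\geqslant0\}\cap\Pi(y,\theta)$ is a half-strip with discs attached along disjoint boundary arcs, and its boundary is a single curve. This curve runs along every island, which proves (2).

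To prove (3), let $c>0$, and suppose that the diameters are not bounded. Then there are planes $\Pi(y,\theta)$ containing polygonal paths of arbitrarily large diameter on which $F>c/2$. In the coordinates $z$, such a path stays in $\{F>0\}$ when $y$ is replaced by any point $y'$ of a ball whose radius depends only on $c$ and $F$. The sequence of islands that it visits does not depend on $y'$. So, for almost all $y'$ in the ball, the graphs $\Gamma(y',\theta)$ contain one and the same long simple path. Each vertex has only one outgoing edge, so at least half of this path is a directed path, say of length $n$. Looking at its last vertex, we see that a translate of the ball lies in $S^n(\T)$ up to a null set. As $n$ is arbitrarily large, this contradicts Theorem~\ref{rot}(1). The case $c<0$ follows by applying this argument to $-\theta$, because $F(-z,y)=-F(z,y)$.
\end{proof}

The critical points of $F$ on $M$ are essential for this argument. They make one bridge disappear at the very moment when another one appears, so that the graph is always a forest. After a generic perturbation of $F$ the two events are separated, and one faces a problem of critical percolation. We expect that, for large $N$, chaotic directions have positive measure also for some open set of Morse functions, but we have no proof of this.

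\end{document}
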